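\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,palatino}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\red}{/\!\!/}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Reduction of $b^m$-symplectic manifolds as ordinary symplectic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matveeva and Miranda showed that reducing a $b^m$-symplectic manifold by an action with nonzero highest modular weight gives a symplectic orbifold, isomorphic to a reduction of a symplectic leaf. We give a short proof of this theorem. Replacing $dt/t^m$ by the differential of a new variable and then setting $t=0$ turns any $b^m$-Hamiltonian $G$-space into an ordinary Hamiltonian $G$-space, whose zero level is the level at infinity of the singular moment map. The proof uses no normal form, covering or invariant collar, and no information on the lower modular weights. It applies to proper actions of arbitrary Lie groups, and neither the critical hypersurface nor its leaves need be compact.
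\end{abstract}

\maketitle

\section{Introduction}

A symmetry of a mechanical system can be used twice: once to fix the conserved momenta, and once more to forget the variables conjugate to them. The theorem of Marsden--Weinstein and Meyer \cite{MW,Me} says that what remains is again a symplectic manifold, or an orbifold if finite stabilizers are allowed.

On a $b^m$-symplectic manifold \cite{GMP,Sc}, the symplectic form has a pole of order $m$ along a hypersurface $Z=\{t=0\}$, and the momenta may diverge there. When they stay smooth, reduction is covered by \cite{MPR,GZ} and the pole survives. Matveeva and Miranda \cite{MM} treated the case in which the highest modular weight is nonzero, so that the group moves the symplectic leaves of $Z$. They defined a level at infinity $\mu^{-1}(\mathbf 0)\subset Z$. Their main theorem \cite[Section 5.2]{MM} states that this level is presymplectic, that its orbit space is a symplectic orbifold, and that this orbifold is the reduction of a leaf by a subgroup.

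The proof in \cite{MM} goes through a $b^m$-symplectic slice theorem. That result rests on the splitting of the group and the finite covering of $Z$ from \cite{BKM}, on two equivariant Moser arguments, and on the Marle--Guillemin--Sternberg normal form. The closest later work is that of Brieva, Dancer and Miranda \cite{BDM}, who allow arbitrary stabilizers. They take a compact connected group and a compact component of $Z$ with a compact leaf, which is then a mapping torus. They choose an invariant defining function and an invariant collar, and show by a maximum argument that the lower modular weights are multiples of the highest one. They then divide out the direction transverse to the leaves and apply Sjamaar--Lerman reduction on a leaf.

In this article none of these preparations is made. Instead, we treat the primitive of $dt/t^m$ as an independent variable $s$ and set $t=0$ everywhere else. This substitution commutes with the operations that occur in the definition of a Hamiltonian action. It therefore produces an ordinary Hamiltonian space $Z\times\R$ for the same group, and the lower modular weights drop out. The new moment map is affine in $s$, with slope the highest modular weight up to sign. If the slope is nonzero, the zero level is a graph over $\mu^{-1}(\mathbf 0)$. In short:

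\vspace{1mm}
\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\emph{If the highest modular weight is nonzero, the \textbf{$b^m$-Hamiltonian reduction of $M$} by $G$ is the \textbf{ordinary reduction of $Z\times\R$} by $G$.}
\end{minipage}}
\end{center}
\vspace{1mm}

One application of the classical theorem now gives the presymplectic form, with an explicit formula, and the symplectic orbifold. The comparison with a leaf uses only that the orbits are transverse to it.

Several ingredients have antecedents. The symplectic form $ds\wedge\alpha+\beta$ attached to a cosymplectic manifold is classical. For cosymplectic reduction see Albert \cite{Al} and de Le\'on--Saralegi \cite{dLS}. Miranda and Nicol\'as \cite{MN} use the same form on $Z\times S^1$ for actions tangent to the leaves. For $m=1$ our substitution is a real analogue of the homogenization of a log symplectic form on the normal bundle of its divisor, as in \cite{MPS}. Reduction at the poles of a moment map is developed for Lie algebroids, and applied to log symplectic manifolds, by Lin, Loizides, Sjamaar and Song \cite{LLSS}. The comparison with a leaf is due to \cite{MM}, and its formulation with the full, possibly disconnected, stabilizer of the leaf is found in \cite{BDM}. Our contribution is to apply the substitution to the action and the singular moment map together with the form, for every $m$, and to derive the theorem from it.

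\vspace{2mm}
\textbf{Organization of this paper:} Section 2 contains the definitions and the classical reduction theorem. In Section 3 we construct the Hamiltonian space $Z\times\R$. In Section 4 we work out two examples and prove the reduction theorem.

\section{Preliminaries}

For a form $\gamma$ and a submanifold $S$, we write $\gamma|_S$ for the pull-back of $\gamma$ to $S$. If $G$ acts on $P$ and $\xi\in\g$, then $\xi^P$ is the fundamental vector field and $\iota_\xi$ is contraction with it.

\subsection{$b^m$-Symplectic forms}

Let $Z$ be a hypersurface of $M^{2n}$ with a defining function $t$. A \textbf{$b^m$-vector field} is a vector field $v$ with $v(t)\in t^mC^\infty$ near $Z$. These fields are the sections of a vector bundle ${}^{b^m}TM$ with local frame $t^m\partial_t,\partial_{x_2},\dots,\partial_{x_{2n}}$. We denote by $\rho:{}^{b^m}TM\to TM$ the natural map. A \textbf{$b^m$-form} is a section of $\bigwedge{}^{b^m}T^*M$. Near $Z$ it can be written as
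\begin{equation}\label{eq:form}
\gamma=\frac{dt}{t^m}\wedge\gamma_1+\gamma_2,\qquad \gamma_1,\gamma_2\text{ smooth}.
\end{equation}

\begin{definition}
A \textbf{$b^m$-symplectic form} is a closed $b^m$-form $\omega$ of degree two that is non-degenerate on ${}^{b^m}TM$.
\end{definition}

Write $\omega$ as in \eqref{eq:form} and put $\alpha=\gamma_1|_Z$ and $\beta=\gamma_2|_Z$. The form $\alpha$ is the leading Laurent coefficient, called $\alpha_m$ in \cite{GMW,MM}. The \textbf{symplectic leaves} of $Z$ are the leaves $\cL$ of $\ker\alpha$, with the forms $\beta|_\cL$.

\subsection{$b^m$-Hamiltonian actions and the level at infinity}

Put
$$
s_1=\log|t|,\qquad s_j=\frac{t^{1-j}}{1-j}\quad(2\le j\le m),
$$
so that $ds_j=dt/t^j$. A \textbf{$b^m$-function} is a smooth function on $M\setminus Z$ which, near each component of $Z$, has the form
\begin{equation}\label{eq:function}
F=\sum_{j=1}^m c_js_j+f,\qquad c_j\text{ constant},\quad f\text{ smooth across }Z.
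\end{equation}
By Taylor's formula this is the class of functions used in \cite{MM}. The decomposition is unique, because no nontrivial combination of the $s_j$ is bounded near $t=0$.

\begin{definition}\label{def:ham}
Let a Lie group $G$ act on the $b^m$-manifold $(M,Z)$, meaning that $t\circ g-t\in t^mC^\infty$ near $Z$ for every $g\in G$. The action is \textbf{$b^m$-Hamiltonian} if there is a $\g^*$-valued $b^m$-function $\mu$ such that
\begin{equation}\label{eq:ham}
g^*\omega=\omega,\qquad g^*\mu=\Ad_g^*\mu,\qquad \iota_\xi\omega=d\langle\mu,\xi\rangle
\end{equation}
for all $g\in G$ and $\xi\in\g$.
\end{definition}

The condition on $t\circ g$ is the usual requirement that the action preserve the jet defining the $b^m$-structure \cite{Sc,BDM}. For $m=1$ it says only that $Z$ is invariant. For connected $G$ it follows from \eqref{eq:ham}, which makes each $\xi^M$ a $b^m$-vector field.

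Reduction takes place on one component of the critical set at a time. From now on $Z$ denotes one such component. If $G$ is disconnected, we replace it by the open subgroup that preserves $Z$. This does not change the orbit spaces considered below.

Write $\mu$ as in \eqref{eq:function}, with $c_j\in\g^*$, and put $\phi=f|_Z:Z\to\g^*$. Evaluating the last identity of \eqref{eq:ham} on $t^m\partial_t$ at points of $Z$ gives $\alpha(\xi^Z)=-\langle c_m,\xi\rangle$, which is a constant.

\begin{definition}
The \textbf{highest modular weight} is the element $a=-c_m$ of $\g^*$, so that $a(\xi)=\alpha(\xi^Z)$. Suppose that $a\neq0$. Let $\h=\ker a$, and define $\mu_0:Z\to\h^*$ by $\mu_0(z)=\phi(z)|_\h$. The \textbf{level at infinity} and the \textbf{reduced space} are
$$
\mu^{-1}(\mathbf 0)=\mu_0^{-1}(0)=\{z\in Z:\phi(z)\in\R a\},\qquad M\red G=\mu^{-1}(\mathbf 0)/G.
$$
\end{definition}

This is the level used in \cite{MM}. In the model given there, $\h$ is the Lie algebra of the factor acting along the leaves, the $\h^*$-component of $\mu$ is a smooth map also called $\mu_0$, and the level is $\{t=0,\ \mu_0=0\}$.

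\subsection{Classical reduction}

A \textbf{Hamiltonian $G$-space} $(P,\Omega,J)$ is a symplectic manifold with a $G$-action and a smooth map $J:P\to\g^*$ such that $\Omega$ and $J$ satisfy \eqref{eq:ham}. We use the following form of the theorem of \cite{MW,Me}; see \cite{GGK} for locally free actions.

\begin{theorem}[Marsden--Weinstein, Meyer]\label{th:MW}
Let $(P,\Omega,J)$ be a Hamiltonian $G$-space, and suppose that $G$ acts properly and locally freely on $C=J^{-1}(0)$. Then $0$ is a regular value of $J$, the kernel of $\Omega|_C$ consists of the vectors tangent to the orbits, and $\Omega|_C$ descends to a symplectic form on the orbifold $C/G$. If the action on $C$ is free, $C/G$ is a manifold.
\end{theorem}

Regularity of $0$ needs only local freeness. The orbifold charts are the usual ones for a proper action \cite[Chapter 2]{DK}. The stabilizer $G_p$ of $p\in C$ is finite. Any $G_p$-invariant disc $S\subset C$ centred at $p$ with $T_pC=T_pS\oplus\g\cdot p$ becomes a \textbf{slice} after shrinking, which means that $G\times_{G_p}S\to C$ is an open embedding. The corresponding chart is $S/G_p$, with the form $\Omega|_S$.

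\section{A smooth Hamiltonian model}

Let $\wh Z=Z\times\R$, with coordinate $s$ on the second factor. To a $b^m$-form \eqref{eq:form} and a $b^m$-function \eqref{eq:function} we associate a smooth form and a smooth function on $\wh Z$:
$$
\wh\gamma=ds\wedge\gamma_1|_Z+\gamma_2|_Z,\qquad \wh F=c_ms+f|_Z.
$$
The value of $\wh\gamma$ at $(z,s)$ is just $\gamma_z$, read through the linear isomorphism
\begin{equation}\label{eq:iso}
\Big(\rho,\frac{dt}{t^m}\Big):{}^{b^m}T_zM\longrightarrow T_zZ\oplus\R=T_{(z,s)}\wh Z,
\end{equation}
which sends $t^m\partial_t$ to $\partial_s$ and $\partial_{x_i}$ to $\partial_{x_i}$. Hence $\gamma\mapsto\wh\gamma$ is well defined, respects wedge products and preserves non-degeneracy.

\begin{lemma}\label{le:hat}
The action of $G$ on $Z$ lifts to an action on $\wh Z$ that commutes with translations in $s$, and for which the maps $\gamma\mapsto\wh\gamma$ and $F\mapsto\wh F$ commute with $d$, $g^*$ and $\iota_\xi$.
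\end{lemma}

\begin{proof}
Write $t\circ g=t(1+t^{m-1}u)$, where $u$ is smooth near $G\times Z$ in $G\times M$. The factor in parentheses does not vanish on $G\times Z$, since $t\circ g$ is a defining function. We have
\begin{equation}\label{eq:diff}
g^*s_j-s_j=
\begin{cases}
\log|1+t^{m-1}u|, & j=1,\\[1mm]
s_j\cdot\big((1+t^{m-1}u)^{1-j}-1\big), & j\geq2.
\end{cases}
\end{equation}
In both cases this is $t^{m-j}$ times a function that is smooth near $G\times Z$. Let $\kappa_g=(g^*s_m-s_m)|_Z$. Then $\kappa_{gg'}=\kappa_g\circ g'+\kappa_{g'}$, so
$$
g\cdot(z,s)=(gz,\ s+\kappa_g(z))
$$
is a smooth action. It commutes with translations in $s$.

It suffices to check the commutation rules on smooth functions and forms, on the functions $s_j$, and on the form $ds_m$, since these generate all $b^m$-functions and $b^m$-forms. On smooth functions and forms the hat is pull-back by the equivariant map $\wh Z\to Z\subset M$, so the rules hold. For $j<m$, the hats of $s_j$, of $ds_j=t^{m-j}ds_m$ and, by \eqref{eq:diff}, of $g^*s_j$ are all zero. For $j=m$ we have $\wh{s_m}=s$, $\wh{ds_m}=ds$ and
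$$
\wh{g^*s_m}=s+\kappa_g=g^*s.
$$
Applying $d$ to this identity gives $\wh{g^*ds_m}=g^*ds$. Differentiating it in $g$ at the identity element gives $\wh{\iota_\xi ds_m}=\iota_\xi ds$.
\end{proof}

\begin{prop}\label{pr:model}
For any $b^m$-Hamiltonian action, $\wh Z$ is a Hamiltonian $G$-space with
$$
\wh\omega=ds\wedge\alpha+\beta,\qquad \wh\mu(z,s)=\phi(z)-s\,a.
$$
\end{prop}

\begin{proof}
The form $\wh\omega$ is non-degenerate by \eqref{eq:iso}. By Lemma \ref{le:hat}, the identity $d\omega=0$ and the three identities \eqref{eq:ham} pass to $\wh\omega$ and $\wh\mu$.
\end{proof}

\section{The $b^m$-Hamiltonian reduction theorem}

\subsection{Two examples}

The first example shows how the graph appears.

\begin{example}\label{ex:cone}
Let $M=\R\times S^1\times\mathbb C$, with coordinates $(t,\theta,w=x+iy)$ and $\omega=\frac{dt}{t^m}\wedge d\theta+dx\wedge dy$. For a positive integer $k$, let $\R/2\pi\mathbb Z$ act by
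$$
r\cdot(t,\theta,w)=(t,\theta+kr,e^{ir}w).
$$
Then $\mu=-ks_m-|w|^2/2$, $a=k$ and $\mu^{-1}(\mathbf 0)=Z$. The form $\beta=dx\wedge dy$ does not descend to the orbit space. The zero level of $\wh\mu$ is the graph of $\psi=-|w|^2/(2k)$, and on it $\wh\omega$ becomes $d\psi\wedge d\theta+dx\wedge dy$, which does descend. The quotient is the cone $\mathbb C/\mathbb Z_k$, that is, a leaf divided by its stabilizer.
\end{example}

The second example is covered neither by the normal form of \cite{MM} nor by the hypotheses of \cite{BDM}.

\begin{example}\label{ex:dense}
Let $(X,\omega_X)$ be a connected symplectic manifold. On $M=\R^2\times\mathbb T^2\times X$, with coordinates $(t,y,\theta_1,\theta_2)$ on the first two factors, take
$$
\omega=\frac{dt}{t^2}\wedge(d\theta_1+\sqrt2\,d\theta_2)+\frac{dt}{t}\wedge d\theta_2+dy\wedge d\theta_2+\omega_X.
$$
The translation action of $\mathbb T^2$ has moment map $\mu=(1/t,\ \sqrt2/t-\log|t|-y)$. No nonzero component of $\mu$ is smooth, and every leaf is dense in $Z$. Still, $\wh\mu=(-s,\,-\sqrt2\,s-y)$, so $\mu^{-1}(\mathbf 0)=\{t=y=0\}$ and the reduced space is $X$. The stabilizer of a leaf is a dense line in $\mathbb T^2$.
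\end{example}

\subsection{Reduction for nonzero highest modular weight}

\begin{theorem}[$b^m$-Marsden--Weinstein reduction]\label{th:main}
Consider a $b^m$-Hamiltonian action of a Lie group $G$ on $(M^{2n},Z,\omega)$ with nonzero highest modular weight. Then $N=\mu^{-1}(\mathbf 0)$ is $G$-invariant. If the action on $N$ is proper and locally free, the following hold.
\begin{enumerate}
\item[(i)] $N$ is a submanifold of $Z$, and along $N$ the map $\rho$ identifies $\ker d\mu\subset{}^{b^m}TM$ with $TN$. The restriction of $\omega$ to this bundle is a $G$-invariant closed two-form $\omega_N$ on $N$, whose kernel consists of the vectors tangent to the orbits. In particular, $N$ is presymplectic.
\item[(ii)] The form $\omega_N$ descends to $M\red G=N/G$ and makes it a symplectic orbifold of dimension $2n-2\dim G$. It is a manifold if the action on $N$ is free.
\item[(iii)] Let $\cL$ be any symplectic leaf of $Z$. Then $H=\{g\in G:g\cL=\cL\}$ is a Lie subgroup with Lie algebra $\h$, and $(\cL,\beta|_\cL,\mu_0|_\cL)$ is a Hamiltonian $H$-space. The inclusion of $\cL$ in $Z$ induces an isomorphism of symplectic orbifolds $\cL\red H\cong M\red G$.
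\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\zeta\in\g$ with $a(\zeta)=1$, and put $\psi=\langle\phi,\zeta\rangle\in C^\infty(Z)$.

\smallskip
\textbf{Step 1: The level is a graph.} By Proposition \ref{pr:model}, the equation $\wh\mu(z,s)=0$ reads $\phi(z)=sa$. It holds exactly when $z\in N$ and $s=\psi(z)$. So $\wh\mu^{-1}(0)$ is the part of the graph of $\psi$ that lies over $N$. The projection $\wh Z\to Z$ is equivariant and restricts to a diffeomorphism on this graph. Hence $N$ is invariant, and it is equivariantly identified with $\wh\mu^{-1}(0)$.

Theorem \ref{th:MW}, applied to $\wh Z$, shows that $N$ is a submanifold and that the invariant closed form
\begin{equation}\label{eq:omegaN}
\omega_N=(d\psi\wedge\alpha+\beta)|_N
\end{equation}
has the stated kernel and descends to a symplectic form on $N/G$. Under \eqref{eq:iso}, the tangent space $\ker d\wh\mu$ of $\wh\mu^{-1}(0)$ corresponds to $\ker d\mu$, the form $\wh\omega$ to $\omega$, and the differential of the projection to $\rho$. This proves (i) and (ii).

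\smallskip
\textbf{Step 2: The action on a leaf.} Since $G$ commutes with translations in $s$, it preserves $\alpha=\iota_{\partial_s}\wh\omega$ and fixes $a=-\partial_s\wh\mu$. Thus $G$ permutes the leaves, and $\h$ is an $\Ad$-invariant ideal. The connected normal subgroup $H^0$ with Lie algebra $\h$ preserves each leaf, because $\alpha(\xi^Z)=0$ for $\xi\in\h$. So $H$ is a union of cosets of $H^0$, and is an immersed Lie subgroup with identity component $H^0$. It is a closed subgroup when $\cL$ is closed.

On the $H$-invariant submanifold $\cL\times\R$ of $\wh Z$, the form $\wh\omega$ and the $\h^*$-component of $\wh\mu$ are the pull-backs of $\beta|_\cL$ and $\mu_0|_\cL$. These therefore satisfy \eqref{eq:ham} for $H$, and $\cL$ is a Hamiltonian $H$-space. Its zero level is $N_\cL=N\cap\cL$. By local freeness this level is regular, so it is a submanifold of $\cL$ of dimension $\dim N-1$.

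\smallskip
\textbf{Final step: The two quotients have the same charts.} Since $\alpha(\zeta^Z)=1$, the action map $G\times\cL'\to Z$ is a submersion for every leaf $\cL'$. The sets $G\cL'$ are thus open, and they partition the connected manifold $Z$. Hence $G\cL=Z$. Moreover, if $p$ and $gp$ both lie in $\cL$, then $g\in H$. It follows that $N_\cL/H\to N/G$ is a bijection and that $H_p=G_p$ for $p\in N_\cL$.

Given $p\in N_\cL$, linearize the action of the finite group $G_p$ at $p$ and choose a small invariant disc $S\subset N_\cL$ with $T_pN_\cL=T_pS\oplus\h\cdot p$. Then
$$
T_pN=T_pN_\cL\oplus\R\,\zeta^Z(p)=T_pS\oplus\g\cdot p,
$$
so $S$ is a slice for $G$ in $N$. The restricted map $H\times_{G_p}S\to N_\cL$ is an injective immersion between manifolds of equal dimension, so $S$ is also a slice for $H$ in $N_\cL$. Thus $S/G_p$ is a chart of both quotients, and in these charts the bijection is the identity. Finally, $\alpha|_S=0$, so \eqref{eq:omegaN} gives $\omega_N|_S=\beta|_S$. The two reduced forms agree, which proves (iii).
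\end{proof}

\begin{remark}[The hypotheses]
Properness and the equivariance of $\mu$ are implicit in \cite{MM}, where the proof uses a compact group and an equivariant normal form. Properness cannot be omitted. In Example \ref{ex:cone} with $G=\R$ and $k$ irrational, the action is locally free, but $N/G$ is the quotient of $\mathbb C$ by an irrational rotation and is not Hausdorff.

In \cite{MM} it is also assumed that $0$ is a regular value of $\mu_0$. This is equivalent to local freeness on $N$. Indeed, since $\partial_s\wh\mu=-a$, the map $\mu_0$ is a submersion at $z\in N$ exactly when $\wh\mu$ is a submersion at $(z,\psi(z))$. For a moment map this means that the stabilizer of $(z,\psi(z))$, which is $G_z$, is discrete.
\end{remark}

\begin{remark}[The term $b^m$-presymplectic]
In \cite{MM} the level $N$ is called $b^m$-presymplectic. Part (i) restricts $\omega$ to the $b^m$-vectors annihilated by $d\mu$. One may instead restrict it to the Lie subalgebroid $\rho^{-1}(TN)$ of all $b^m$-vectors tangent to $N$. This restriction is closed as well, and it too has constant rank. Under \eqref{eq:iso}, the fibre $\rho^{-1}(T_zN)$ becomes $T_q(N\times\R)=(\h\cdot q)^{\wh\omega}$, where $q=(z,\psi(z))$. This space contains $\h\cdot q$, so the kernel of the restricted form is $\h\cdot q$, of dimension $\dim G-1$. The statement of \cite{MM} therefore holds under either reading.
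\end{remark}

\begin{remark}[Arbitrary stabilizers]
The equivariant homeomorphism $N\cong\wh\mu^{-1}(0)$ of Step 1 does not use local freeness. Sjamaar and Lerman \cite{SL} proved that the reduction at zero of any Hamiltonian space of a compact group is a stratified symplectic space. Hence so is $M\red G$ whenever $G$ is compact and $a\neq0$. For connected $G$ and compact $Z$ with a compact leaf, this is part of \cite[Theorem 8]{BDM}.
\end{remark}

\end{document}
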